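\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\1}{\mathbf{1}}
\newcommand{\tc}{\mathrm{TC}}
\newcommand{\tp}{\mathrm{TP}}

\begin{document}

\title{Complemented isometric copies of $\ell_1^n$ in transportation cost spaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} Khan, Mim, and Ostrovskii proved that the
transportation cost space on a $2n$-point metric space has a
$1$-complemented subspace isometric to $\ell_1^n$, and that the
dimension $n$ is best possible when all triangle inequalities are
strict. We give a short self-contained proof, which uses neither linear
programming duality nor any theorem on matchings.

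\section{Introduction}

Transportation cost spaces are also called Arens-Eells, Lipschitz-free,
or Wasserstein~$1$ spaces; their history is told in
\cite[Section 1.6]{OO19}. Our notation follows \cite{KMO20}.

\begin{definition}
A {\it transportation problem} on a metric space $(M,d)$ is a finitely
supported function $f:M\to\mathbb{R}$ whose values add up to $0$. These
functions form a vector space $\tp(M)$. A {\it transportation plan} for
$f$ is a representation
\[
f=\sum_{j=1}^r a_j(\1_{x_j}-\1_{y_j}),\qquad a_j\ge0,\quad x_j,y_j\in M,
\]
where $\1_x$ is the indicator function of $\{x\}$. The plan moves $a_j$
units from $x_j$ to $y_j$, and its {\it cost} is $\sum_j a_jd(x_j,y_j)$.
The norm $\|f\|_{\tc}$ is the infimum of the costs of plans for $f$; for
finite $M$ it is attained, by compactness. The {\it transportation cost
space} $\tc(M)$ is the completion of $\tp(M)$ in this norm.
\end{definition}

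A {\it perfect matching} of a finite set $T\subset M$ is a partition of
$T$ into pairs $u_1v_1,\dots,u_nv_n$. Its {\it weight} is
$\sum_i d(u_i,v_i)$. Our purpose is to give a simple proof of the main
theorem of Khan, Mim, and Ostrovskii.

\begin{theorem}[\cite{KMO20}]\label{T:Main}
Let $M$ be a finite metric space.
\begin{itemize}
\item[{\rm(a)}] If $|M|\ge 2n$, then $\tc(M)$ has a $1$-complemented
subspace isometric to $\ell_1^n$. In fact, whenever
$u_1v_1,\dots,u_nv_n$ is a minimum weight perfect matching of a set
$T\subset M$, the vectors $\1_{u_i}-\1_{v_i}$ span such a subspace.
\item[{\rm(b)}] If $|M|=2n$ and $d(x,y)<d(x,z)+d(z,y)$ for all distinct
$x,y,z\in M$, then no subspace of $\tc(M)$ is isometric to
$\ell_1^{n+1}$.
\end{itemize}
\end{theorem}

\begin{remark}
Part (a) holds for infinite $M$ too. This is the key lemma of Ostrovska
and Ostrovskii \cite[Lemma 2.1]{OO23}, and our proof gives it as well;
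see Remark~\ref{R:Infinite}.
\end{remark}

Theorem \ref{T:Main} sharpens an isomorphic result of Dilworth,
Kutzarova, and Ostrovskii \cite[Theorem 3.1]{DKO20}. Its difficult part
is the existence of the projection. In \cite{KMO20} the projection is
built from an optimal dual solution of Edmonds' linear program for
perfect matchings \cite{Edm65}. That solution has to be nonnegative,
which is shown by following Edmonds' algorithm and using the
Gallai-Edmonds structure theorem. The proof in \cite{OO23} also starts
from a nonnegative optimal dual solution, supported on a nested family
of odd sets.

Here we decrease the distances as far as a parity constraint allows,
and write the projection by a one-line formula in the decreased
distances. To verify the formula we exchange edges along one path and
sort one list of numbers. The isometry with $\ell_1^n$, which has a
separate proof in \cite{KMO20}, comes out at the same time. For part (b)
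we keep the short argument of \cite{KMO20}, which goes back to
\cite[Lemma 3.3]{OO19}.
\medskip

The work closest in method is that of Petrache and Z\"ust
\cite[Theorem 1.1]{PZ16}. They showed that every pseudometric on a set
of even cardinality dominates a pseudometric which has the same minimum
matching weight and satisfies the four-point condition \eqref{E:Four}
below. Lemmas \ref{L:Tight} and \ref{L:Four} reprove this result for
metrics, and their plan is taken from \cite{PZ16}: minimize the sum of
all distances, obtain many optimal matchings, and deduce the four-point
condition. The difference is that we do not minimize over pseudometrics.
We drop the triangle inequality and replace matchings by the $T$-joins
of Edmonds and Johnson \cite{EJ73}. A single distance can then be
decreased without changing the others, so that Lemma \ref{L:Tight} is
immediate, and the triangle inequality returns as a special case of
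Lemma \ref{L:Four}. Exchanging edges along a path is a standard device
for matchings and joins; see, for example, \cite{Seb87}. The passage
from the four-point condition to the projection, formula \eqref{E:Def}
with Lemma \ref{L:Sum}, is new to our knowledge.

\section{Proof of Theorem \ref{T:Main}}

Fix a set $T\subset M$ with $2n$ elements and a minimum weight perfect
matching $N=\{u_1v_1,\dots,u_nv_n\}$ of $T$. Denote its weight by $m$.
We shall construct functions $l_1,\dots,l_n:M\to\mathbb{R}$ such that
\begin{align}
l_i(u_i)-l_i(v_i)&=d(u_i,v_i) &&(1\le i\le n),\label{E:Norming}\\
\sum_{i=1}^n|l_i(x)-l_i(y)|&\le d(x,y) &&(x,y\in M).\label{E:Lip}
\end{align}

These two properties imply (a). Let $e_1,\dots,e_n$ be the unit vector
basis of $\ell_1^n$, and define linear maps $A:\ell_1^n\to\tc(M)$ and
$L:\tc(M)\to\ell_1^n$ by
\[
Ae_i=\frac{\1_{u_i}-\1_{v_i}}{d(u_i,v_i)},\qquad
Lf=\Big(\sum_{x\in M}f(x)l_i(x)\Big)_{i=1}^n.
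\]
Clearly $\|A\|\le1$. By \eqref{E:Lip}, $\|Lf\|_1$ is at most the cost of
any plan for $f$, so $\|L\|\le 1$. The vector $LAe_i$ thus has norm at
most $1$, and its $i$th coordinate is $1$ by \eqref{E:Norming}. Hence
$LAe_i=e_i$. It follows that $A$ is an isometric embedding and that $AL$
is a norm-one projection onto its range.
\medskip

Before constructing the functions we prove (b). A nonzero transportation
problem has at least two points in its support, so the next lemma
suffices.

\begin{lemma}[\cite{OO19,KMO20}]
Under the assumptions of {\rm(b)}, any $f,g\in\tc(M)$ with
$\|f\pm g\|_{\tc}=\|f\|_{\tc}+\|g\|_{\tc}$ have disjoint supports.
\end{lemma}

\begin{proof}
Otherwise, after changing signs, $f(z)>0>g(z)$ for some $z$. An optimal
plan for $f$ moves a positive amount from $z$ to some $y\ne z$, and an
optimal plan for $g$ moves a positive amount from some $x\ne z$ to $z$.
Add the two plans, and send a small amount $\varepsilon>0$ straight from
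$x$ to $y$ instead of through $z$. This saves
$\varepsilon(d(x,z)+d(z,y)-d(x,y))$, which is positive whether or not
$x=y$. So $\|f+g\|_{\tc}<\|f\|_{\tc}+\|g\|_{\tc}$, a contradiction.
\end{proof}

We turn to the functions $l_i$. By a {\it graph} we mean a finite
multiset of undirected edges $xy$ with $x,y\in M$. Loops are allowed and
contribute $2$ to the degree. We write $G+H$ for the union with
multiplicities, and $G\equiv H$ if $G$ and $H$ have the same vertices of
odd degree. A {\it $T$-join} is a graph whose set of vertices of odd
degree is $T$. Call a symmetric function $\rho$ on $M\times M$
{\it admissible} if $0\le\rho\le d$ and
\[
\rho(G):=\sum_{xy\in G}\rho(x,y)\ge m\qquad\text{for every $T$-join }G.
\]

The metric $d$ is admissible. Indeed, deleting a loop, or replacing two
edges $xz,zy$ by $xy$, turns a $T$-join into a $T$-join with fewer edges
and no larger $d$-weight. When neither step is possible, we have a
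perfect matching of $T$.

The admissible functions therefore form a nonempty compact set. {\it Fix
an admissible $\rho$ for which $\sum_{x,y\in M}\rho(x,y)$ is smallest},
and put
\begin{equation}\label{E:Def}
l_i(x)=\tfrac12\big(\rho(x,v_i)-\rho(x,u_i)\big).
\end{equation}
Since $m\le\rho(N)\le d(N)=m$ and $\rho\le d$, we have $\rho(N)=m$ and
$\rho(u_i,v_i)=d(u_i,v_i)$ for all $i$. As $\rho$ vanishes on the
diagonal, \eqref{E:Norming} follows. Inequality \eqref{E:Lip} is
obtained in three steps, in which the points need not be distinct.

\begin{lemma}\label{L:Tight}
For all $x,y\in M$, the edge $xy$ belongs to a $T$-join $G$ with
$\rho(G)=m$.
\end{lemma}

\begin{lemma}\label{L:Four}
For all $a,b,x,y\in M$,
\begin{equation}\label{E:Four}
\rho(a,b)+\rho(x,y)\le
\max\{\rho(a,y)+\rho(b,x),\ \rho(a,x)+\rho(b,y)\}.
\end{equation}
In particular (take $x=y$), $\rho$ satisfies the triangle inequality.
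\end{lemma}

\begin{lemma}\label{L:Sum}
For all $x,y\in M$, we have $\sum_{i=1}^n|l_i(x)-l_i(y)|\le\rho(x,y)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{L:Tight}]
If $\rho(x,y)=0$, take $G=N+xy+xy$. Let $\rho(x,y)>0$. Loops and pairs
of parallel edges can be deleted from a $T$-join, so admissibility needs
to be tested only on the finitely many $T$-joins without them. If all of
these that contain $xy$ had $\rho$-weight greater than $m$, we could
slightly decrease $\rho(x,y)=\rho(y,x)$ and keep $\rho$ admissible,
contrary to its choice.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:Four}]
By Lemma \ref{L:Tight} there are graphs $G$ and $H$ such that $G+ab$ and
$H+xy$ are $T$-joins of $\rho$-weight $m$. Then $G+H\equiv ab+xy$.

The graph $G+H$ contains a path from $a$ to some $z\in\{b,x,y\}$. If $a$
is one of these points, take the path with no edges. Otherwise $a$ has
odd degree in $G+H$, so its component has another vertex of odd degree,
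and this can only be $b$, $x$, or $y$. As \eqref{E:Four} is symmetric in
$x$ and $y$, we may assume that $z=x$ or $z=b$.

Transfer each edge of the path from the graph, $G$ or $H$, that it came
from to the other one. The resulting graphs satisfy
\[
G'+H'=G+H,\qquad G'\equiv G+az,\qquad H'\equiv H+az.
\]
Consequently:
\begin{itemize}
\item if $z=x$, then $G'+bx\equiv G+ab$ and $H'+ay\equiv H+xy$;
\item if $z=b$, then $G'\equiv G+ab$ and $H'+ay+bx\equiv H+xy$.
\end{itemize}
In both cases $G+H+ay+bx$ is the sum of two $T$-joins. By admissibility,
\[
2m\le\big(m-\rho(a,b)\big)+\big(m-\rho(x,y)\big)+\rho(a,y)+\rho(b,x),
\]
which gives \eqref{E:Four}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:Sum}]
Fix $x,y$ and put
\[
s(z)=\tfrac12\big(\rho(z,y)+\rho(z,x)\big),\qquad
h(z)=\tfrac12\big(\rho(z,y)-\rho(z,x)\big).
\]
Then $l_i(x)-l_i(y)=h(u_i)-h(v_i)$, and $|h|\le\frac12\rho(x,y)$ by the
triangle inequality. The two sums on the right of \eqref{E:Four} equal
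$s(a)+s(b)\pm(h(a)-h(b))$, so
\begin{equation}\label{E:sh}
\rho(a,b)+\rho(x,y)\le s(a)+s(b)+|h(a)-h(b)|\qquad(a,b\in M).
\end{equation}
If $h(a)\ne h(b)$, then equality holds in \eqref{E:sh}. Indeed, the two
sums then differ, and Lemma \ref{L:Four}, applied with the larger one on
the left, shows that it is at most $\rho(a,b)+\rho(x,y)$.

Let $I=\{i:h(u_i)\ne h(v_i)\}$ and $k=|I|$. List the points $u_i,v_i$
with $i\in I$ as $z_1,\dots,z_{2k}$ so that $h(z_1)\le\dots\le h(z_{2k})$.
Replacing the edges $u_iv_i$, $i\in I$, of $N$ by
$z_1z_2,\dots,z_{2k-1}z_{2k}$ gives a perfect matching of $T$, whose
$\rho$-weight is at least $m=\rho(N)$. Thus
\[
\sum_{i\in I}\rho(u_i,v_i)\le\sum_{j=1}^k\rho(z_{2j-1},z_{2j}).
\]
Apply \eqref{E:sh} to every term, with equality on the left. The
quantity $\sum_{j=1}^{2k}s(z_j)-k\rho(x,y)$ appears on both sides and
cancels, leaving
\[
\sum_{i\in I}|h(u_i)-h(v_i)|
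\le\sum_{j=1}^k\big(h(z_{2j})-h(z_{2j-1})\big)
\le\max h-\min h\le\rho(x,y).
\]
The left-hand side equals $\sum_{i=1}^n|l_i(x)-l_i(y)|$.
\end{proof}

Since $\rho\le d$, Lemma \ref{L:Sum} gives \eqref{E:Lip}, and Theorem
\ref{T:Main} is proved.

\begin{remark}\label{R:Infinite}
Let $M$ be infinite, with $T$ and $N$ as above. On each finite subset of
$M$ containing $T$, formula \eqref{E:Def} gives functions satisfying
\eqref{E:Norming}, \eqref{E:Lip}, and $|l_i|\le m$. So any finitely many
of the closed conditions \eqref{E:Norming} and \eqref{E:Lip} can be met
in the compact space $([-m,m]^n)^M$, and hence all of them can be met at
once. The operator $L$ extends from $\tp(M)$ to $\tc(M)$ by continuity,
and part (a) follows as before.
\end{remark}

\begin{small}
\begin{thebibliography}{KMO20}

\bibitem[DKO20]{DKO20} S.~J.~Dilworth, D.~Kutzarova, M.~I.~Ostrovskii,
Lipschitz-free spaces on finite metric spaces, {\it Canad. J. Math.}
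{\bf 72} (2020), 774--804; arXiv:1807.03814.

\bibitem[Edm65]{Edm65} J.~Edmonds, Maximum matching and a polyhedron
with $0,1$-vertices, {\it J. Res. Nat. Bur. Standards Sect. B} {\bf 69B}
(1965), 125--130.

\bibitem[EJ73]{EJ73} J.~Edmonds, E.~L.~Johnson, Matching, Euler tours
and the Chinese postman, {\it Math. Programming} {\bf 5} (1973),
88--124.

\bibitem[KMO20]{KMO20} S.~S.~Khan, M.~Mim, M.~I.~Ostrovskii, Isometric
copies of $\ell_\infty^n$ and $\ell_1^n$ in transportation cost spaces
on finite metric spaces, in: {\it The Mathematical Legacy of Victor
Lomonosov}, De Gruyter, Berlin, 2020; arXiv:1907.01155.

\bibitem[OO19]{OO19} S.~Ostrovska, M.~I.~Ostrovskii, Generalized
transportation cost spaces, {\it Mediterr. J. Math.} {\bf 16} (2019);
arXiv:1902.10334.

\bibitem[OO23]{OO23} S.~Ostrovska, M.~I.~Ostrovskii, Complementability
of isometric copies of $\ell_1$ in transportation cost spaces, 2023;
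arXiv:2212.12818.

\bibitem[PZ16]{PZ16} M.~Petrache, R.~Z\"ust, Matchings in metric spaces,
the dual problem and calibrations modulo 2, {\it New York J. Math.}
{\bf 22} (2016); arXiv:1410.0062.

\bibitem[Seb87]{Seb87} A.~Seb\H{o}, A quick proof of Seymour's theorem
on $t$-joins, {\it Discrete Math.} {\bf 64} (1987), 101--103.

\end{thebibliography}
\end{small}

\end{document}
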